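# Proper conflict-free colouring with Δ+1 colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro, Petruševski and Škrekovski conjectured that every connected graph of maximum degree $\Delta\ge3$ has a proper $(\Delta+1)$-colouring in which every neighbourhood contains some colour exactly once. We prove this for all sufficiently large $\Delta$, even for list colouring. The best previous bounds were $\Delta+O(\log\Delta)$ and, for lists, about $1.656\Delta$. More generally, for every $h$ up to a constant fraction of $\Delta$, lists of size $h\Delta+1$ suffice to give each vertex $v$ at least $\min\{h,d(v)\}$ uniquely coloured neighbours. Our results also prove the odd colouring conjecture for large $\Delta$ and two conjectures of Chuet, Dai, Ouyang and Pirot.

## 1. Introduction

A colouring of a graph is *conflict-free* if every non-empty open neighbourhood contains some colour exactly once. Every graph of maximum degree $\Delta$ has a conflict-free colouring with $\Delta+1$ colours, and the subdivided clique shows that this is tight (Pach and Tardos [15]). Bhyravarapu, Gupta, Kalyanasundaram and Mathew [1] studied when fewer colours suffice.

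The same number $\Delta+1$ is the tight bound for proper colouring. The natural question is whether one colouring with $\Delta+1$ colours can have both properties. Proper conflict-free colourings were introduced by Fabrici, Lužar, Rindošová and Soták [10]. Write $\chi_{\rm pcf}(G)$ for the least number of colours in one.

**Conjecture A** (Caro, Petruševski and Škrekovski [3]). Every connected graph $G$ of maximum degree $\Delta\ge3$ satisfies $\chi_{\rm pcf}(G)\le\Delta+1$.

This strengthens the same authors' *odd colouring conjecture* [2], in which "exactly once" is replaced by "an odd number of times".

A colouring is *$h$-conflict-free* if, for every vertex $v$, at least $\min\{h,d(v)\}$ colours appear exactly once on $N(v)$. Write $\chi^h_{\rm pcf}(G)$ for the least number of colours in a proper $h$-conflict-free colouring, and $\delta$ for the minimum degree. Chuet, Dai, Ouyang and Pirot [5] made two further conjectures.

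**Conjecture B.** For every $h\ge1$ and all sufficiently large $\Delta$, we have $\chi^h_{\rm pcf}(G)\le h\Delta+1$.

**Conjecture C.** There are $c_1,c_2>0$ such that $\chi^h_{\rm pcf}(G)\le\Delta+O(h)$ whenever $c_1\log\Delta\le h\le c_2\delta$.

The list versions of Conjectures A and B are posed in Cranston's survey [6, §5.3].

### Previous results

The general upper bounds on $\chi_{\rm pcf}$ were as follows.

| Bound | Source |
|---|---|
| $5\Delta/2$ | Caro, Petruševski, Škrekovski [3] |
| $1.656\Delta$ for large $\Delta$, also for lists | Cranston, Liu [7] |
| $\Delta+O(\Delta^{2/3}\log\Delta)$ | Liu, Reed [13] |
| $\Delta+O(\log\Delta)$ | Chuet, Dai, Ouyang, Pirot [5] |

Conjecture A was known for $\Delta=3$ (see [7]), and for large $\Delta$ when $\delta>\frac{8000}{8001}\Delta$ (Liu and Reed [14]). For odd colouring the best bound was $\Delta+O(\log\Delta)$ (Dai, Ouyang and Pirot [8]).

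Towards Conjecture B, the known bounds were $(h+1)\Delta-1$ for $h\le\Delta-2$ [4] and $h\Delta+O(h\log\Delta)$ [5]. In the range of Conjecture C they were $\Delta+O(h\Delta/\delta)$ [11] and $\Delta+O(\sqrt{h\Delta})$ [5].

### New results

**Theorem 1.** There is an absolute constant $\gamma>0$ such that the following holds for all integers $h,\Delta$ with $1\le h\le\gamma\Delta$. Every graph of maximum degree at most $\Delta$ has a proper $h$-conflict-free colouring from any lists of size $h\Delta+1$.

Taking $h=1$ proves Conjecture A, its list version and the odd colouring conjecture for all $\Delta\ge1/\gamma$. In particular, $\chi_{\rm pcf}(G)\le\Delta+O(1)$ for every graph. Theorem 1 also proves Conjecture B and its list version, with a threshold on $\Delta$ that is linear in $h$.

For each $h$, the bound is attained for infinitely many $\Delta$ [8]. For example, in the incidence graph of a Steiner system with $h\Delta+1$ points and blocks of size $h+1$, all points must receive different colours.

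**Theorem 2.** There are absolute constants $\varepsilon,C>0$ such that the following holds. Let $G$ have maximum degree $\Delta\ge2$ and minimum degree at least $C\log\Delta$. From any lists of size $\Delta+1$, the graph $G$ has a proper colouring in which, for every $v$, at least $\varepsilon d(v)$ colours appear exactly once on $N(v)$.

With $c_1=\varepsilon C$ and $c_2=\varepsilon$, this proves Conjecture C with $\Delta+1$ in place of $\Delta+O(h)$.

### Method

The following informal picture guides the proof. Colour a graph greedily at random with $\Delta+1$ colours. When a fraction $x$ of the vertices remains, the lists may have only about $x\Delta$ colours left. The natural estimate then guarantees a number of unique colours proportional to $x$ in each neighbourhood. This just fails to suffice, because we cannot control the last vertices, and each of the last $x\Delta$ neighbours may destroy one unique colour.

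We use two preliminary rounds to find unique colours that are slightly harder to destroy. For each of them, a positive fraction of the neighbourhood either cannot use that colour or has many spare colours. A proportion of order $x^\lambda$ of these colours survives, for a constant $\lambda<1$. For small constant $x$ they outnumber the uncoloured neighbours, and we finish greedily.

Several ingredients come from earlier work. Greedy protection of unique colours goes back to [15], and low-degree vertices are coloured last in [5]. Lemma 5 uses Rosenfeld's counting method [16, 18], which Cranston and Liu [7] applied to this problem. Bounding upper tails by counting disjoint tuples is a standard device [9, 17].

### Notation

Graphs are finite and simple, and logarithms are natural. For a family $\mathcal S$ of sets, $d_{\mathcal S}(v)$ is the number of members containing $v$.

Given a partial colouring and a vertex set $X$, let $U(X)$ be the set of colours appearing exactly once on $X$. Colouring or uncolouring one vertex decreases $|U(X)|$ by at most one. The number of *repeats* on $X$ is the number of coloured vertices in $X$ minus the number of distinct colours on $X$.

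## 2. Reduction to a partial colouring

Both theorems follow from a statement about a graph together with a family of large sets and a family of small sets.

**Theorem 3.** There are absolute constants $0<\varepsilon\le1\le C$ such that the following holds for all integers $D\ge2$ and $h\ge1$. Let $F$ be a graph with lists $L(v)$ of size $D+1$. Let $\mathcal E,\mathcal S$ be families of subsets of $V(F)$ such that

* (a) $d_F(v)+h\,d_{\mathcal S}(v)\le D$ and $d_{\mathcal E}(v)\le D$ for every $v$;
* (b) $C\log D\le|E|\le D$ for every $E\in\mathcal E$;
* (c) $h+2\le|S|\le(hD/C)^{1/3}$ for every $S\in\mathcal S$.

Then $F$ has a proper $L$-colouring with $|U(E)|\ge\varepsilon|E|$ for all $E\in\mathcal E$ and $|U(S)|\ge h$ for all $S\in\mathcal S$.

Theorem 2 is the case $F=G$, $D=\Delta$, $\mathcal E=\{N(v):v\in V(G)\}$ and $\mathcal S=\emptyset$.

**Proof of Theorem 1 from Theorem 3.** Let $G$ be the graph. Put $D=h\Delta$ and $k=\lceil h/\varepsilon+C\log D\rceil$. Then $h\le k=O(h+\log\Delta)$, so
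$$\frac{k^3}{hD}=O\Big(\frac h\Delta+\frac{\log^3\Delta}{\Delta}\Big).$$
We have $h/\Delta\le\gamma$ and $\Delta\ge1/\gamma$. Hence, for small enough $\gamma$,
$$(2k)^3\le hD/C,\qquad\text{and consequently}\qquad 8k^2\le D.\tag{1}$$

Call a vertex *low* if its degree is at most $2k$, and *high* otherwise. Let $V$ be the set of high vertices, and put $E_u=N_G(u)\cap V$ for each $u\in V(G)$. Start with $F=G[V]$ and proceed as follows.

* If $u$ is low and $|E_u|\le h+1$, make $E_u$ a clique of $F$.
* If $u$ is low and $|E_u|\ge h+2$, put $E_u$ in $\mathcal S$.
* If $u$ is high and $|E_u|\ge k$, put $E_u$ in $\mathcal E$.

Each $G$-neighbour of a vertex $v\in V$ contributes at most $h$ to $d_F(v)+h\,d_{\mathcal S}(v)$ and at most one to $d_{\mathcal E}(v)$. This gives (a). Conditions (b) and (c) follow from the choice of $k$ and from (1). Colour $V$ using Theorem 3.

Now colour the low vertices one at a time. Call $u$ *satisfied* if currently $|U(N_G(u))|\ge h$. Every $u$ of the second or third kind above is satisfied from the start. When colouring a low vertex, avoid the following for each neighbour $u$:

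* the colour of $u$, if it has one;
* some $h$ colours of $U(N_G(u))$, if $u$ is satisfied;
* all colours on $N_G(u)$, if $u$ is not satisfied.

A satisfied vertex stays satisfied. An unsatisfied vertex gains one unique colour whenever one of its low neighbours is coloured. Thus an unsatisfied $u$ has fewer than $h$ coloured low neighbours, and it also has $|E_u|\le2k$. So each neighbour forbids at most $3k$ colours. At most $6k^2\le D$ colours are forbidden in total, and the colouring can be completed.

Suppose that $u$ is unsatisfied at the end. If $u$ were high, then $|E_u|<k$, so $u$ would have more than $k\ge h$ low neighbours, which is impossible. Hence $u$ is low and $E_u$ is a clique of $F$. Every low neighbour of $u$ received a colour new to $N_G(u)$. Therefore $|U(N_G(u))|=d_G(u)$, as required. ∎

The main work is the following proposition.

**Proposition 4.** For suitable absolute constants $0<\varepsilon\le1\le C$, under the hypotheses of Theorem 3, the graph $F$ has a proper partial $L$-colouring such that

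1. for every $E\in\mathcal E$, the number $|U(E)|$ exceeds the number of uncoloured vertices of $E$ by at least $\varepsilon|E|$;
2. every $S\in\mathcal S$ has at most one repeat.

**Proof of Theorem 3 from Proposition 4.** Extend the partial colouring greedily, maintaining the invariant that each $S\in\mathcal S$ has $|U(S)|\ge h$ or has at most one repeat.

To colour $v$, avoid the colours of its $F$-neighbours, and treat each $S\in\mathcal S$ containing $v$ as follows. If $|U(S)|\ge h$, avoid $h$ colours of $U(S)$. Otherwise $S$ has at most $h-1$ unique colours and at most one repeat. It then carries at most $h$ colours, and we avoid all of them. By (a), at most $D$ colours are forbidden. Any other colour of $L(v)$ preserves the invariant.

At the end, a set $S$ with at most one repeat has $|U(S)|\ge|S|-2\ge h$. Property 1 gives $|U(E)|\ge\varepsilon|E|$ for all $E\in\mathcal E$. ∎

## 3. Two tools

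### A simultaneous Markov inequality

Let $D\ge2$. Let $H$ be a graph on a vertex set $X$, with lists $\Lambda(v)$ of size at most $D+1$. Assume that
$$\beta_v:=|\Lambda(v)|-d_H(v)-1>0\qquad\text{for all }v\in X.$$

A *pattern* is a partial colouring $P$ from these lists, possibly empty and not necessarily proper. Its *weight* is
$$w(P)=\prod_{v\in\operatorname{dom}P}\beta_v^{-1}.$$
We write $P\subseteq\psi$ if the partial colouring $\psi$ extends $P$.

A *test* is a formal sum $f=\sum_P\alpha_PP$ of patterns with coefficients $\alpha_P\ge0$. Put
$$f(\psi)=\sum_{P\subseteq\psi}\alpha_P,\qquad w(f)=\sum_P\alpha_Pw(P).$$
The test *involves* $v$ if $v\in\operatorname{dom}P$ for some $P$ with $\alpha_P>0$.

**Lemma 5.** Suppose we are given a finite collection of tests, at most $D^5$ of which involve any one vertex. Then $H$ has a proper $\Lambda$-colouring $\psi$ with $f(\psi)\le D^7w(f)$ for every given test $f$.

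*Proof.* Tests of weight zero vanish identically, so discard them. Call a partial $\Lambda$-colouring *good* if it is proper and satisfies all the required inequalities. The empty colouring is good, and restrictions of good colourings are good. Let $n(Y)$ be the number of good colourings with domain $Y$. We prove by induction on $|Y|$ that
$$n(Y)\ge\beta_v\,n(Y-v)\qquad\text{for all }v\in Y\subseteq X.\tag{2}$$
This gives $n(X)>0$.

Put $n=n(Y-v)$. Let $\Omega$ be the set of the $|\Lambda(v)|n$ colourings obtained by extending a good colouring of $Y-v$ with any colour of $\Lambda(v)$. At most $d_H(v)n$ of them are improper.

We claim that each pattern $P$ is contained in at most $w(P)|\Lambda(v)|n$ members of $\Omega$. We may assume $\operatorname{dom}P\subseteq Y$. Let $J=\operatorname{dom}P\setminus\{v\}$. A good colouring of $Y-v$ that agrees with $P$ on $J$ is determined by its restriction to $(Y-v)\setminus J$. By induction, the number of these colourings is at most
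$$n\big((Y-v)\setminus J\big)\le n\prod_{u\in J}\beta_u^{-1}.$$
If $v\notin\operatorname{dom}P$, each has $|\Lambda(v)|$ extensions. If $v\in\operatorname{dom}P$, each has one extension containing $P$, and $1\le|\Lambda(v)|/\beta_v$. The claim follows.

Thus $\sum_{\psi\in\Omega}f(\psi)\le(D+1)w(f)n$ for every test $f$. So at most $(D+1)D^{-7}n$ members of $\Omega$ violate the inequality for $f$. Only tests involving $v$ can be violated, and together they exclude at most $(D+1)D^{-2}n\le n$ members. Hence $n(Y)\ge(|\Lambda(v)|-d_H(v)-1)n$, which is (2). ∎

We apply the lemma to high moments. Let $\mathcal P$ be a family of non-empty patterns, and put $w(\mathcal P)=\sum_{P\in\mathcal P}w(P)$. Call patterns *disjoint* if their domains are disjoint. Let $\nu(\mathcal P,\psi)$ be the largest number of pairwise disjoint members of $\mathcal P$ contained in $\psi$.

For a positive integer $t$, define the test
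$$f_{\mathcal P}=\sum(P_1\cup\dots\cup P_t),$$
where the sum runs over ordered $t$-tuples of pairwise disjoint members of $\mathcal P$. Any $\nu\ge t$ disjoint patterns give at least $(\nu-t)^t$ such tuples. Hence
$$w(f_{\mathcal P})\le w(\mathcal P)^t,\qquad \nu(\mathcal P,\psi)\le t+f_{\mathcal P}(\psi)^{1/t}.\tag{3}$$

### Balanced partitions

**Lemma 6.** Let $p_1,\dots,p_j\ge0$ sum to $1$, and suppose $8jD^4\exp(-2t)\le1$. Let $\mathcal Y$ be a family of subsets of a finite set $X$. Suppose that each member has size at most $D$ and each element lies in at most $D^3$ members. Then there is a partition $X=X_1\cup\dots\cup X_j$ with
$$\big||Y\cap X_i|-p_i|Y|\big|\le\sqrt{t|Y|}\qquad\text{for all }Y\in\mathcal Y\text{ and all }i.$$

*Proof.* Place the elements independently, using $X_i$ with probability $p_i$. By Hoeffding's inequality, a given $Y$ fails with probability at most $p=2j\exp(-2t)$. This event is mutually independent of all but at most $D^4$ of the others. Since $4pD^4\le1$, the Lovász Local Lemma applies. ∎

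We say that such a partition *balances* the sets of $\mathcal Y$.

## 4. Proof of Proposition 4

If $\mathcal E=\emptyset$, the empty colouring works. So assume $\mathcal E\ne\emptyset$. Then $D\ge C\log D$ by (b).

Embed $F$ in a finite $D$-regular graph, and give the new vertices arbitrary lists of size $D+1$. We partially colour this larger graph and restrict to $F$ at the end. Throughout this section $N(v)$ refers to the regular graph. From (a) we now need only $d_{\mathcal S}(v)\le D/h$ and $d_{\mathcal E}(v)\le D$.

### 4.1 Constants and conventions

Put
$$a=10^{-2},\quad b=10^{-4},\quad r=1-a-b,\quad\sigma=ab/10,\quad\lambda=1-\sigma/2.$$
Fix an integer $M\ge4/\sigma$ so large that
$$\frac{a\sigma}{3}\exp(-4/\sigma)\,M^{-\lambda}\ge\frac4M.\tag{4}$$
This is possible because $\lambda<1$. Let $\varepsilon=1/M$.

The constant $C$ is chosen last. **All $o(\cdot)$ notation refers to $C\to\infty$, with the constants above fixed, uniformly in all other data.**

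Put $t=\lceil\sqrt C\log D\rceil$. Then:

* $D\to\infty$ and $D^{1/t}=1+o(1)$;
* $t=o(|E|)$ for every $E\in\mathcal E$, and so $t=o(D)$;
* Lemma 6 applies with $j\le M$. Its error term is always $o(D)$, and it is $o(|E|)$ for subsets of a set $E\in\mathcal E$.

We colour in $M$ rounds. Each round applies Lemma 5 to the graph induced by some set of uncoloured vertices. The lists in a round are subsets of the original lists and omit the colours of previously coloured neighbours, so the colouring stays proper. In every round we will have
$$\beta_v\ge D/M.\tag{5}$$

To *control* a family $\mathcal P$ in a round means to include $f_{\mathcal P}$ among the tests of that round. Patterns that do not respect the current lists are omitted. By Lemma 5 and (3), the colouring $\psi$ produced in that round satisfies
$$\nu(\mathcal P,\psi)\le t+(1+o(1))\,w(\mathcal P).\tag{6}$$

In each round, a vertex will occur in at most $4D^2$ controlled families. It will also be involved in at most $D^3$ further tests, which we describe next. So the limit $D^5$ in Lemma 5 is respected.

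### 4.2 Tests for the small sets

If $\mathcal S=\emptyset$, no further tests are needed and (7) below is trivial. Otherwise let $s=(hD/C)^{1/3}$, and note that $1\le s\le D$.

A *double repeat* is a pattern from the lists $L$ whose domain lies in some $S\in\mathcal S$ and which has one of two forms:

* three vertices with the same colour;
* four vertices forming two monochromatic pairs.

A partial colouring that contains no double repeat has property 2 of Proposition 4.

For $E\in\mathcal E$, let $\mathcal Q_E$ be the family of double repeats whose domains meet $E$. We count them by choosing a vertex of $E$, a set $S$ containing it, the other vertices, and the colours. This gives
$$\begin{aligned}
\mu_E&:=\sum_{P\in\mathcal Q_E}(M/D)^{|\operatorname{dom}P|}\\
&\le|E|\,\frac Dh\left(s^2(D+1)\frac{M^3}{D^3}+s^3(D+1)^2\frac{M^4}{D^4}\right)
\le\frac{6M^4}{C}|E|=o(|E|).
\end{aligned}$$

Write $f_{\mathcal Q_E}=\sum_P\alpha_PP$. For a partial colouring $\varphi$, define
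$$\Psi_E(\varphi)=\sum_P\alpha_P\,(M/D)^{|\operatorname{dom}P\setminus\operatorname{dom}\varphi|},$$
where the sum runs over those $P$ that agree with $\varphi$ wherever both are defined. Then $\Psi_E(\emptyset)\le\mu_E^t$ and $f_{\mathcal Q_E}(\varphi)\le\Psi_E(\varphi)$.

Suppose a round starts from $\varphi$ and colours a set $X$. As a function of the colouring $\psi$ of $X$, the quantity $\Psi_E(\varphi\cup\psi)$ is the value of the test
$$\sum_P\alpha_P\,(M/D)^{|\operatorname{dom}P\setminus(\operatorname{dom}\varphi\cup X)|}\;P|_X .$$
Here $P$ ranges over the patterns that agree with $\varphi$ and respect the current lists on $X$. By (5), this test has weight at most $\Psi_E(\varphi)$. It involves a vertex $v$ only if some $S\in\mathcal S$ containing $v$ meets $E$. For a given $v$, this holds for at most $D^3$ sets $E$.

**We include these tests, for all $E\in\mathcal E$, in every round.** Each round then multiplies $\Psi_E$ by at most $D^7$. By (3), the colouring $\varphi$ obtained after all $M$ rounds satisfies
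$$\nu(\mathcal Q_E,\varphi)\le t+D^{7M/t}\mu_E=o(|E|)\qquad\text{for all }E\in\mathcal E.\tag{7}$$

### 4.3 Round one: creating unique colours

By Lemma 6, partition the vertices into $A,B,R$, with proportions $a,b,r$, so as to balance

* all neighbourhoods $N(v)$;
* all sets $E\in\mathcal E$;
* all sets $N(v)\cap E$ with $v\in E\in\mathcal E$.

Each vertex lies in at most $2D+D^2\le D^3$ of these sets.

Colour $A$ from the lists $L$. Here $\beta_v\ge(1-a-o(1))D$. For each $E\in\mathcal E$, control the family of two-vertex patterns that give the same colour to two vertices of $E\cap A$. Its weight is at most
$$\frac{|E\cap A|^2}{2}\cdot\frac{D+1}{(1-a-o(1))^2D^2}\le0.6\,a^2|E|.$$
By (6), the set $E\cap A$ contains at most $a^2|E|$ disjoint monochromatic pairs. A colour class of size $j\ge2$ contains at least $j/3$ disjoint pairs. Hence
$$\text{at most }0.03\,a|E|\text{ vertices of }E\cap A\text{ have a colour repeated on }E\cap A.\tag{8}$$
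Let $W_E=U(E\cap A)$. By (8) and balance, $|W_E|\ge0.95\,a|E|$.

Put $\ell=\lfloor(1-a)D-\sqrt{tD}\rfloor=(1-a-o(1))D$. For each $v\notin A$, fix a set $L_1(v)\subseteq L(v)$ of exactly $\ell$ colours not used on $N(v)\cap A$. Such a set exists by balance.

### 4.4 Round two: separating the unique colours from the lists

Colour $B$ from the lists $L_1$. Here $\beta_v\ge(r-o(1))D$. After this round, define
$$L_2(v)=L_1(v)\setminus\{\text{colours on }N(v)\cap B\}\qquad(v\in R),$$
$$W'_E=W_E\setminus\{\text{colours on }E\cap B\}\qquad(E\in\mathcal E).$$
However $B$ is coloured, balance gives
$$|L_2(v)|\ge(r-o(1))D,\qquad|W'_E|\ge0.9\,a|E|.\tag{9}$$

The next claim is the key step.

**Claim 7.** The controlled families in this round can be chosen so that
$$|L_2(v)\cup W'_E|\ge(r+2\sigma)D$$
whenever $E\in\mathcal E$, $|E|>D/2$ and $v\in E\cap R$.

*Proof.* Fix such a pair $(E,v)$. There are two cases, and which one holds is determined by round one.

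*Case 1: $|W_E\setminus L_1(v)|\ge0.1\,aD$.* Then $|L_1(v)\cup W_E|\ge\ell+0.1\,aD$. Every colour lost from this union is used on $(N(v)\cup E)\cap B$, a set of size at most $(2b+o(1))D$. So
$$|L_2(v)\cup W'_E|\ge(r+0.1a-b-o(1))D\ge(r+2\sigma)D.$$
No family needs to be controlled in this case.

*Case 2: $|W_E\setminus L_1(v)|<0.1\,aD$.* Since $|W_E|\ge0.475\,aD$, we have
$$|L_1(v)\setminus W_E|\le\ell-0.375\,aD\le(1-1.375a)D.\tag{10}$$

The vertices of $N(v)\cap E\cap A$ whose colours lie in $W_E$ have distinct colours, and all these colours belong to $W_E\setminus L_1(v)$. Together with (8), this gives $|N(v)\cap E\cap A|\le0.13\,aD$. By balance, $|N(v)\cap E|\le(0.13+o(1))D$. By balance again, the set
$$Y=(N(v)\setminus E)\cap B$$
satisfies $0.8\,bD\le|Y|\le(b+o(1))D$.

Control the following two families.

* $\mathcal P_1$ consists of the one-vertex patterns that give a vertex of $Y$ a colour in $L_1(v)\setminus W_E$.
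* $\mathcal P_2$ consists of the two-vertex patterns that give the same colour to a vertex of $Y$ and a vertex of $E\cap B$.

A given vertex lies in $N(v)\cup E$ for at most $2D^2$ pairs $(E,v)$ with $v\in E$. So it occurs in at most $4D^2$ of these families, as promised.

By (10) and $r=1-1.01a$,
$$w(\mathcal P_1)\le\frac{1-1.375a}{r-o(1)}|Y|\le(1-0.36a)|Y|.$$
Also
$$w(\mathcal P_2)\le\frac{(b+o(1))^2}{(r-o(1))^2}\,D\le1.1\,b^2D.$$
Hence, by (6), the colouring $\psi$ of $B$ satisfies
$$\nu(\mathcal P_1,\psi)\le(1-0.35a)|Y|\le|Y|-0.28\,abD,$$
$$\nu(\mathcal P_2,\psi)\le2b^2D=0.02\,abD.$$

Consider a colour $c\in L_1(v)\setminus(L_2(v)\cup W'_E)$. It is used on $N(v)\cap B$, so at least one of the following holds:

* $c$ is used on $N(v)\cap E\cap B$;
* $c$ is used on $Y$ and $c\notin W_E$;
* $c$ is used on $Y$ and $c\in W_E\setminus W'_E$, in which case $c$ is also used on $E\cap B$.

Distinct colours of the second kind give disjoint members of $\mathcal P_1$ contained in $\psi$. Distinct colours of the third kind do the same for $\mathcal P_2$. So the number of such colours $c$ is at most
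$$|N(v)\cap E\cap B|+\nu(\mathcal P_1,\psi)+\nu(\mathcal P_2,\psi)\le|N(v)\cap B|-0.26\,abD.$$
Since $2\sigma=0.2\,ab$, it follows that
$$|L_2(v)\cup W'_E|\ge\ell-(b+o(1))D+0.26\,abD\ge(r+2\sigma)D.\qquad∎$$

Call $v\in R$ *rich* if $|L_2(v)|\ge(r+\sigma)D$, and *poor* otherwise. For $E\in\mathcal E$ and $c\in W'_E$, put
$$T(E,c)=\{v\in E\cap R:\ v\text{ is poor and }c\in L_2(v)\}.$$
The colours we will follow are those in
$$Z_E=\{c\in W'_E:\ |T(E,c)|\le\lambda rD\}.$$

**Claim 8.** Every $E\in\mathcal E$ satisfies $|Z_E|\ge a\sigma|E|/3$.

*Proof.* By (9), it suffices to show that $|Z_E|\ge(\sigma/2)|W'_E|$. If $|E|\le D/2$, then $Z_E=W'_E$, because $\lambda r>1/2$.

Suppose $|E|>D/2$. By Claim 7, every poor $v\in E\cap R$ satisfies
$$|W'_E\setminus L_2(v)|\ge\sigma D\ge\sigma|W'_E|.$$
We have $|E\cap R|\le(r+o(1))D$ and $1-\sigma<\lambda^2$. Double counting therefore gives
$$\sum_{c\in W'_E}|T(E,c)|\le(1-\sigma)|W'_E|\,|E\cap R|\le\lambda^2rD\,|W'_E|.$$
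So at most $\lambda|W'_E|=(1-\sigma/2)|W'_E|$ colours of $W'_E$ lie outside $Z_E$. ∎

### 4.5 The remaining rounds

By Lemma 6, partition $R$ into $R_0,\dots,R_{M-1}$, with equal proportions, so as to balance all the sets $N(v)\cap R$, $E\cap R$ and $T(E,c)$. Again each vertex lies in at most $2D+D^2$ of these sets. Put $m=rD/M$.

Colour $R_{M-1},R_{M-2},\dots,R_2$ in this order, one part per round. Leave $R_0\cup R_1$ uncoloured. Together with the first two rounds, this makes $M$ rounds.

When colouring $R_i$, give each $v\in R_i$ the list $L_2(v)$ minus the colours of its coloured neighbours. Then
$$\beta_v\ge|L_2(v)|-|N(v)\cap(R_i\cup\dots\cup R_{M-1})|-1\ge|L_2(v)|-(M-i)m-o(D).$$
By (9) and the definition of rich vertices,
$$\beta_v\ge im-o(D)\ \text{ for all }v\in R_i,\qquad\beta_v\ge\sigma D\ \text{ for rich }v\in R_i.\tag{11}$$
Since $i\ge2$ and $2r>1$, condition (5) holds. It also held in the first two rounds.

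Let $Z_E^i$ be the set of colours of $Z_E$ not used on $E\cap(R_i\cup\dots\cup R_{M-1})$, so that $Z_E^M=Z_E$. When colouring $R_i$, control, for each $E$, the family of one-vertex patterns that give a vertex of $E\cap R_i$ a colour of $Z_E^{i+1}$.

To bound its weight, fix $c\in Z_E^{i+1}$. Every poor vertex of $E\cap R_i$ that can receive $c$ lies in $T(E,c)\cap R_i$. By the definition of $Z_E$ and balance, there are at most $\lambda m+o(D)$ such vertices. There are at most $m+o(D)$ rich vertices in $E\cap R_i$. By (11), the weight of the family is at most
$$|Z_E^{i+1}|\left(\frac{\lambda m+o(D)}{im-o(D)}+\frac{m+o(D)}{\sigma D}\right)\le|Z_E^{i+1}|\left(\frac\lambda i+\frac1{\sigma M}+o(1)\right).$$
Distinct colours of $Z_E^{i+1}\setminus Z_E^i$ give disjoint members of this family contained in the colouring. So (6) yields
$$|Z_E^i|\ge\left(1-\frac\lambda i-\frac1{\sigma M}\right)|Z_E^{i+1}|-o(|E|).\tag{12}$$

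For $i\ge2$,
$$1-\frac\lambda i-\frac1{\sigma M}\ge\Big(1-\frac\lambda i\Big)\Big(1-\frac2{\sigma M}\Big)\ge\Big(1-\frac1i\Big)^{\lambda}\exp\Big(-\frac4{\sigma M}\Big).$$
The first inequality uses $1-\lambda/i\ge1/2$. The second uses Bernoulli's inequality and $1-y\ge\exp(-2y)$ for $0\le y\le1/2$.

Now $\prod_{i=2}^{M-1}(1-1/i)=1/(M-1)$. Iterating (12), and then using Claim 8 and (4), we obtain
$$|Z_E^2|\ge M^{-\lambda}\exp(-4/\sigma)|Z_E|-o(|E|)\ge\Big(\frac4M-o(1)\Big)|E|.$$

Every colour of $Z_E^2$ appears once on $E\cap A$ and nowhere else on $E$. The uncoloured vertices of $E$ are those in $R_0\cup R_1$. Thus, after the last round,
$$|U(E)|\ge\Big(\frac4M-o(1)\Big)|E|,\qquad\#\{\text{uncoloured vertices of }E\}\le\Big(\frac2M+o(1)\Big)|E|.\tag{13}$$

### 4.6 Removing double repeats

Choose a maximal family of pairwise disjoint double repeats contained in the current colouring, and uncolour all their vertices. By maximality, no double repeat remains. This gives property 2.

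By (7), only $o(|E|)$ members of this family meet a given $E\in\mathcal E$, and each has at most four vertices. So (13) still holds. For sufficiently large $C$, it gives property 1 with $\varepsilon=1/M$.

This proves Proposition 4, and hence Theorems 1, 2 and 3. ∎

## 5. What remains open

We have not optimised the constants, and the threshold $1/\gamma$ given by the proof is extremely large. Conjecture A and the odd colouring conjecture remain open for $4\le\Delta<1/\gamma$.

The proof uses lists of a common size. It therefore does not address the degree-list version of the problem studied by Kashima, Škrekovski and Xu [12]. We also do not know whether the minimum degree hypothesis in Theorem 2 can be removed when $\Delta$ is large.

## References

1. S. Bhyravarapu, S. Gupta, S. Kalyanasundaram, R. Mathew, *Extremal results on conflict-free coloring*, arXiv:2305.02570.
2. Y. Caro, M. Petruševski, R. Škrekovski, *Remarks on odd colorings of graphs*, arXiv:2201.03608.
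3. Y. Caro, M. Petruševski, R. Škrekovski, *Remarks on proper conflict-free colorings of graphs*, Discrete Math. 346 (2023), 113221.
4. E.-K. Cho, I. Choi, H. Kwon, B. Park, *Brooks-type theorems for relaxations of square colorings*, Discrete Math. 348 (2025).
5. Q. Chuet, T. Dai, Q. Ouyang, F. Pirot, *New bounds for proper h-conflict-free colourings*, arXiv:2505.04543.
6. D. W. Cranston, *Coloring, list coloring, and painting squares of graphs (and other related problems)*, arXiv:2210.05915.
7. D. W. Cranston, C.-H. Liu, *Proper conflict-free coloring of graphs with large maximum degree*, arXiv:2211.02818.
8. T. Dai, Q. Ouyang, F. Pirot, *New bounds for odd colourings of graphs*, arXiv:2306.01341.
9. P. Erdős, P. Tetali, *Representations of integers as the sum of k terms*, Random Structures Algorithms 1 (1990).
10. I. Fabrici, B. Lužar, S. Rindošová, R. Soták, *Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods*, arXiv:2202.02570.
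11. M. Kamyczura, J. Przybyło, *On conflict-free proper colourings of graphs without small degree vertices*, arXiv:2212.08936.
12. M. Kashima, R. Škrekovski, R. Xu, *Results on proper conflict-free list coloring of graphs*, arXiv:2508.20521.
13. C.-H. Liu, B. Reed, *Asymptotically optimal proper conflict-free colouring*, arXiv:2401.02155.
14. C.-H. Liu, B. Reed, *Peaceful colourings*, arXiv:2402.09762.
15. J. Pach, G. Tardos, *Conflict-free colourings of graphs and hypergraphs*, Combin. Probab. Comput. 18 (2009).
16. M. Rosenfeld, *Another approach to non-repetitive colorings of graphs of bounded degree*, Electron. J. Combin. 27 (2020).
17. J. P. Schmidt, A. Siegel, A. Srinivasan, *Chernoff–Hoeffding bounds for applications with limited independence*, SIAM J. Discrete Math. 8 (1995).
18. I. M. Wanless, D. R. Wood, *A general framework for hypergraph coloring*, SIAM J. Discrete Math. 36 (2022).
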